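\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{procedure}[1]
 {\par\medskip\noindent\hrulefill\par\nopagebreak
  \centerline{#1}\nopagebreak\begin{enumerate}}
 {\end{enumerate}\noindent\hrulefill\par\medskip}

\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\kb}[1]{\lvert #1\rangle\langle #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\lV}{l_{\mathsf V}}
\newcommand{\lM}{l_{\mathsf M}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Maj}{\operatorname{Maj}}
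\newcommand{\Sgn}{\operatorname{Sgn}}
\newcommand{\QS}{\mathrm{QMA}_{\mathbf U}\mathrm{SPACE}}

\title{\Large\textbf{In-Place Error Reduction for Unitary Quantum Computations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
This paper shows that unitary quantum computations can be amplified without any additional qubit, even when the amplified circuit must be generated in logarithmic space. Take a verifier on $w$ qubits, with or without a witness, that has completeness $c$ and soundness $s$. The known logarithmic-space methods reach error $2^{-p}$ by adding $O(\log\frac{p}{c-s})$ qubits. Quantum signal processing needs fewer qubits, but relies on rotation angles that are not known to be computable in logarithmic space. The method presented here adds no qubit, makes an asymptotically optimal number of calls of the verifier, at most $O(\frac{p}{c-s})$, and otherwise uses only Clifford+$T$ gates. It applies whenever $w$ is at least an arbitrarily small constant times $\log\frac{p}{c-s}$. The angles are never written down: the circuit itself solves the linear systems that define them, on qubits borrowed from the verifier. Further consequences include polynomial transformations in logarithmic space with one extra qubit, logarithmic-space synthesis of rotations with exponentially small error, and amplification of matchgate circuits with only a constant-factor growth in width.
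\end{abstract}

\section{Introduction}

\subsection{Background}

Repetition reduces the error of a quantum computation, but it consumes workspace. A unitary computation cannot erase the record of one run before starting the next, and a quantum Merlin-Arthur (QMA) verifier holds only one copy of its witness. How much workspace error reduction really needs is therefore a basic question about both models.

Let $c$ and $s$ be the completeness and soundness, and let $2^{-p}$ be the target error. Marriott and Watrous~\cite{MW05} preserved the witness at the cost of $O(p/(c-s)^2)$ extra qubits, which Nagaj, Wocjan, and Zhang~\cite{NWZ09} lowered to $O(p\log\frac1{c-s})$. Fefferman, Kobayashi, Lin, Morimae, and Nishimura~\cite{FKLMN16} then obtained
\begin{equation}\label{eq:old}
 \QS[\lV,\lM](c,s)\subseteq\QS[\lV+\delta,\lM](1-2^{-p},2^{-p}),
 \qquad \delta=O\Bigl(\log\frac p{c-s}\Bigr),
\end{equation}
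where $\lV$ and $\lM$ count the private and witness qubits of a unitary verifier. Their reduction runs in logarithmic space, and its fastest version calls the verifier $O(\frac1{c-s}\cdot\frac{p^2}{\log p})$ times.

Later work has followed two lines. The first is quantum signal processing. Gily\'en, Su, Low, and Wiebe~\cite{GSLW19} amplify with $O(1)$ extra qubits and $O(\frac p{c-s})$ calls. Belovs and Jeffery~\cite{BJ25} encode the answer in a global sign with no extra qubit, and the pulse sequences of Low, Yoder, and Chuang~\cite{LYC16} need no ancilla either. These circuits contain rotations whose angles must first be found and then be compiled to $\Omega(p)$ bits of precision. Both tasks take polynomial time, but neither is known to be possible in logarithmic space. For instance, the space-efficient Solovay-Kitaev theorem~\cite{MW12} uses space linear in the number of bits of precision. Closed-form angles are available at the price of polynomially more calls~\cite{MF23}.

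The second line dispenses with the angles. The space-efficient singular value transformation of Le~Gall, Liu, and Wang~\cite{LLW23} yields a new proof of logarithmic-space error reduction, again with logarithmically many extra qubits. The angle-free method of Alase~\cite{Ala25} and the purifier of Ref.~\cite{BJ25} also use a register of logarithmic size. Other recent results remove intermediate measurements at a constant-factor cost in space~\cite{FR21}, or improve completeness by changing the witness~\cite{JW25,GR26,LV26}. None of them removes the overhead in~\eqref{eq:old} for logarithmic-space computations.

\subsection{Main Result and Its Consequences}

This paper removes that overhead and makes the number of calls optimal at the same time. For a verifier $V$, let $M_V$ be its acceptance operator, so that a witness $\ket\phi$ is accepted with probability $\bra\phi M_V\ket\phi$. Put
\[
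 g=\arcsin\sqrt c-\arcsin\sqrt s,\qquad\text{so that}\qquad g\ge c-s .
\]

\begin{theorem}\label{thm:main}
For every constant $\gamma\in(0,1]$ there is a deterministic algorithm with the following behavior. It receives integers $\lV\ge1$, $\lM\ge0$, $p\ge2$ and rationals $0\le s<c\le1$ such that
\[
 w:=\lV+\lM\ \ge\ \gamma\log(p/g).
\]
It outputs a circuit on exactly $w$ qubits, made of Clifford+$T$ gates and uncontrolled calls of a unitary $V$ and its inverse. For every verifier $V$ with $\lV$ private qubits and $\lM$ witness qubits, the circuit is a verifier $V'$ on the same registers with the following properties.
\begin{description}
\item[\textnormal{(Completeness)}] Every eigenstate of $M_V$ with eigenvalue at least $c$ is accepted by $V'$ with probability at least $1-2^{-p}$.
\item[\textnormal{(Soundness)}] If $\norm{M_V}\le s$, then $\norm{M_{V'}}\le2^{-p}$.
\item[\textnormal{(Resources)}] There are $O(p/g)$ calls and $\poly(wp/g)$ other gates. The algorithm uses space $O(\log(wp/g)+\log L)$ on inputs of length $L$.
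\end{description}
The implied constants, including the degree of the polynomial, depend only on $\gamma$.
\end{theorem}

The new point is that the four features hold together: no extra qubit, optimally many calls, a fixed finite gate set, and generation in logarithmic space. Even with unlimited workspace, $\Omega(p/g)$ calls are needed (Proposition~\ref{prop:lower}). This also explains the condition on $w$. A uniform verifier on $w=\Omega(\log n)$ qubits, with $O(w)$ bits of classical control, runs for only $2^{O(w)}$ steps. Hence a black-box method can stay within such a model only if $\log(p/g)=O(w)$.

\paragraph{Amplification at a fixed width}
The first consequence is that $\delta$ in~\eqref{eq:old} can be zero.

\begin{corollary}\label{cor:class}
Let $w=\lV+\lM=\Omega(\log n)$. Let the functions $\lV,\lM,p$ and the rational-valued functions $c>s$ be computable in space $O(w)$, with $\log\frac p{c-s}=O(w)$. Then
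\[
 \QS[\lV,\lM](c,s)\subseteq\QS[\lV,\lM](1-2^{-p},2^{-p}).
\]
\end{corollary}

This covers every computation on $\Theta(\log n)$ qubits with polynomial $p$ and inverse-polynomial gap. It likewise covers every computation on $n^{\Theta(1)}$ qubits with $\log\frac p{c-s}=O(w)$, and polynomial running time is preserved when $\frac p{c-s}$ is polynomial. For the remaining parameters, adding idle qubits gives~\eqref{eq:old} with $\delta=\max\{0,\lceil\gamma\log\frac p{c-s}\rceil-w\}$ for any constant $\gamma>0$, with classical control in space $O(w+\log\frac p{c-s})$.

\paragraph{Amplification for matchgate computations}
Jozsa, Kraus, Miyake, and Watrous~\cite{JKMW10} give logarithmic-space translations, preserving the output distribution, from matchgate circuits on $u$ lines to unitary circuits on $\lceil\log u\rceil+3$ qubits, and from unitary circuits on $w$ qubits to matchgate circuits on $O(2^w)$ lines. Passing~\eqref{eq:old} through them multiplies the width by $\poly(\frac p{c-s})$. Passing Theorem~\ref{thm:main} through them gives the following.

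\begin{corollary}
If $p$ and $\frac1{c-s}$ are polynomial in $u$, then a polynomial-size matchgate circuit on $u$ lines with completeness $c$ and soundness $s$ can be converted in logarithmic space into one on $O(u)$ lines with error at most $2^{-p}$.
\end{corollary}

\paragraph{Rotations and polynomial transformations in logarithmic space}
Two by-products of the proof concern circuit synthesis. A qubit is \emph{borrowed} if it may start in any state, possibly entangled, and is returned to that state.

\begin{corollary}\label{cor:sk}
For every constant $\gamma>0$, a rotation $e^{i\alpha Z}$ can be implemented within $2^{-\nu}$ by a Clifford+$T$ circuit of size $\poly(\nu)$ with $\gamma\log\nu+O(1)$ borrowed qubits. The circuit is generated from the digits of $\alpha$ in space $O(\log\nu)$.
\end{corollary}

The space bound is exponentially smaller than that of Ref.~\cite{MW12}, which on the other hand handles general gate sets and borrows nothing.

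\begin{corollary}\label{cor:qsp}
For every constant $\gamma\in(0,1]$ the following holds. Let $b$ be a polynomial of degree $d\ge1$ with rational coefficients and $|b|\le\frac12$ on the unit circle. Let $U$ be a unitary on at least $2\log d+\gamma\log\nu+O(1)$ qubits. Then $b(U)$ is, within $2^{-\nu}$, a block of a circuit with one extra qubit, $d$ controlled calls of $U$, and $\poly(d,\nu)$ Clifford+$T$ gates. The circuit is generated in space logarithmic in $d$, $\nu$, and the input length.
\end{corollary}

\subsection{Roadmap}

Section~\ref{sec:overview} outlines the proof and names the earlier ideas it uses. Section~\ref{sec:model} fixes the model. Section~\ref{sec:basic} develops the basic procedures, none of which calls the verifier. Section~\ref{sec:amp} builds the amplifier and proves Theorem~\ref{thm:main} and the lower bound.

\section{Overview of the Proof}\label{sec:overview}

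\subsection{Rotations Defined by Linear Systems}

The angles of a signal-processing sequence form an inverse nonlinear Fourier transform~\cite{AMT24,Lan25}. By the Riemann-Hilbert-Weiss method of Alexis, Lin, Mnatsakanyan, Thiele, and Wang~\cite{ALMTW24} (see also Ref.~\cite{NY24}), the tangent of each angle is a coordinate of the solution of a well-conditioned linear system. Quantum logarithmic space solves such systems~\cite{TaS13,FL18}, but with clean qubits, and it outputs only logarithmically many digits. Here no clean qubit is available and $\Omega(p)$ digits are needed.

The way out is never to read the solution. A real number $x$ is represented by the reflection about the line through $\ket0+x\ket1$. Solving a linear system then amounts to intersecting subspaces twice, much as in span programs for linear algebra~\cite{Bel11}. The reflection about an intersection can be implemented with exponentially small error using borrowed qubits only. The construction combines the phase $\pi/3$ of Grover~\cite{Gro05}, a catalytic realization of that phase~\cite{ACG23}, and commutators in the style of Barrington~\cite{Bar89}.

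Since every qubit involved is borrowed, as in catalytic computation~\cite{BFM25}, nested uses of this solver share their qubits. Constantly many nested uses turn a list of digits into a reflection. A trigonometric identity finally turns reflections into the required rotation.

\subsection{Amplification in Constantly Many Stages}

Signal processing with a well-conditioned target controls only one entry of a $2\times2$ matrix, and an ancilla is normally used to select that entry. Here the target is given modulus close to $\frac12$ and a prescribed \emph{phase}. One round of oblivious amplitude amplification~\cite{BCC14} removes the uncontrolled entry. What remains is a rotation that turns the state of the verifier onto the accepting or the rejecting direction.

A sequence of length $d$ borrows about $2\log d$ qubits, which may exceed $w$ if $d\approx p/g$. The amplification is therefore split. A first stage with explicit angles reaches constant error with $O(1/g)$ calls. It uses the small-angle limit of signal processing (compare Ref.~\cite{Ros25}), one dyadic band of frequencies at a time. It is followed by $h=\lceil8/\gamma\rceil$ stages of length $O(p^{1/h})$, each of which raises the error to a power of that order.

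\section{Space-Bounded Unitary Quantum Merlin-Arthur Proof Systems}\label{sec:model}

Logarithms are binary unless written $\ln$, and norms of matrices are operator norms. Besides the Pauli matrices, $J=XZ$ denotes the generator of real rotations, so that $e^{\theta J}\ket0=\cos\theta\ket0+\sin\theta\ket1$.

A \emph{verifier} is a unitary $V$ on $\lV$ private qubits and $\lM$ witness qubits. Let $\Pi_\init$ project onto the states whose private qubits are all $0$, and let $\Pi_\acc$ project onto the states whose first private qubit, the output qubit, is $1$. The \emph{acceptance operator} is
\[
 M_V=(\bra{0\cdots0}\otimes I)\,V^\dagger\Pi_\acc V\,(\ket{0\cdots0}\otimes I).
\]

\begin{definition}
A promise problem is in $\QS[\lV,\lM](c,s)$ if a deterministic machine with space $O(\lV+\lM)$ maps each input $x$ to a verifier circuit $V_x$ with these register sizes, such that $\norm{M_{V_x}}\ge c$ on yes instances and $\norm{M_{V_x}}\le s$ on no instances. The gate set is closed under inverses and contains the Clifford+$T$ gates.
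\end{definition}

This is the uniform-circuit version of the model of Ref.~\cite{FKLMN16}. Corollary~\ref{cor:class} follows from Theorem~\ref{thm:main} by choosing $\gamma$ small enough and substituting $V_x$ and its reversal for the calls.

A circuit \emph{implements} a gate $G$ within $\varepsilon$ if it is within $\varepsilon$ of $G\otimes I$, where $I$ acts on all its other qubits. These are the borrowed qubits. They may be any qubits outside the support of $G$, and the errors of successive gates add.

Iterated sums, iterated products, and quotients of integers are computable in logarithmic space~\cite{HAB02}. Consequently so are iterated products of univariate rational polynomials. By truncating power series, so are $\pi$ and the elementary functions used below, to polynomially many digits. These facts are used without further comment.

\section{Basic Procedures}\label{sec:basic}

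For a projection $P$ and a single-qubit gate $G$ on a separate target qubit, write
\[
 \Lambda_G(P)=P\otimes G+(I-P)\otimes I .
\]
The gate $\Lambda(P)=\Lambda_X(P)$ is the \emph{flip} of $P$. The gates $Z$, $H$, and $TXT^\dagger$ are Clifford+$T$ conjugates of $X$, so each of the corresponding $\Lambda_G(P)$ costs one flip.

Call a projection \emph{elementary} if it is a tensor product of $\kb0$, $\kb1$, $\kb+$, $\kb-$, and identities. Its flip has an exact Clifford+$T$ circuit of linear size with one borrowed qubit~\cite{BBC95}. Three rules combine flips.
\begin{enumerate}
\item[(F1)] $\Lambda(P)\Lambda(Q)$ equals $\Lambda(P+Q)$ if $PQ=0$, and $\Lambda(P-Q)$ if $Q\le P$.
\item[(F2)] If $P$ and $Q$ commute, then $(\Lambda_X(P)\Lambda_Z(Q))^2=(I-2PQ)\otimes I$, the common target being borrowed. With $Q=I$ this gives $I-2P$. With $Q=E\otimes\kb-$, where $E$ is elementary and acts on other qubits than $P$, it gives $\Lambda(P\otimes E)$.
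\item[(F3)] The product of $\Lambda(P\otimes\kb y)$ over all basis states $y$ of a register implements $\Lambda(P)$ with that register borrowed.
\end{enumerate}

\paragraph{\textsc{Intersection Procedure}}

Let $P\wedge Q$ project onto the intersection of the ranges of $P$ and $Q$. For $\kappa\ge1$, the pair $(P,Q)$ is \emph{$\kappa$-separated} if $\norm{(I-Q)v}\ge\norm v/\kappa$ for every $v$ in the range of $P-P\wedge Q$.

The gate $C=H\cdot TXT^\dagger$ has determinant $1$ and trace $1$, so its eigenvalues are $e^{\pm i\pi/3}$. The gate $\Lambda_C(P)$ costs two flips.

\begin{procedure}{\textsc{Intersection Procedure} associated with $(P,Q,k)$}
\item Borrow a qubit as the target of all gates $\Lambda_C$. Define $U_0=I$ and
\[
 U_{j+1}=U_j\,\Lambda_C(P)\,U_j^\dagger\,\Lambda_C(Q)^\dagger\,U_j .
\]
\item Borrow a second qubit as the target of $\Lambda_X$ and $\Lambda_Z$, and apply
$\bigl(\Lambda_X(P)\,U_k^\dagger\Lambda_Z(Q)U_k\bigr)^2$.
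\end{procedure}

\begin{proposition}\label{prop:meet}
If $(P,Q)$ is $\kappa$-separated, then $\Lambda(P\wedge Q)$ can be implemented within $2^{-\nu}$ by $O(\kappa^2\nu)$ flips of $P$ and $Q$, $O(\kappa^2\nu)$ Clifford+$T$ gates, and $O(1)$ borrowed qubits.
\end{proposition}

\begin{proof}
Put $R=P\wedge Q$. Each eigenspace of $C$ on the first borrowed qubit is invariant, so fix one with eigenvalue $\omega$. There $\Lambda_C(P)=I+(\omega-1)P$ and $\Lambda_C(Q)^\dagger=I+(\bar\omega-1)Q$. For $A_j=QU_jP$, expanding the recursion gives
\[
 A_{j+1}=(\omega+\bar\omega-1)A_j+|\omega-1|^2A_jA_j^\dagger A_j=A_jA_j^\dagger A_j .
\]
Each $U_j$ is the identity on the range of $R$. Moreover $A_0=R+(Q-R)(P-R)$, and the second term has norm at most $(1-\kappa^{-2})^{1/2}$. Hence $Q_k=U_k^\dagger QU_k$ satisfies $Q_k\ge R$ and
\[
 \norm{(Q_k-R)(P-R)}=\norm{A_k-R}\le\eta:=(1-\kappa^{-2})^{3^k/2}.
\]
On the range of $R$, Step~2 applies $(XZ)^2=-I$. On its complement, the involutions $\Lambda_X(P)$ and $\Lambda_Z(Q_k)$ have a commutator of norm at most $8\eta$, so the square of their product is within $8\eta$ of $I$. Thus the procedure implements $I-2R$ within $8\eta$. This is at most $2^{-\nu}$ for the least $k$ with $3^k\ge2\kappa^2(\nu+3)$, and the cost is $O(3^k)$.

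Finally, run the procedure on $P\otimes I$ and $Q\otimes\kb-$, using (F2) for the latter. This pair is also $\kappa$-separated, and the result is $I-2R\otimes\kb-=\Lambda(R)$.
\end{proof}

\paragraph{\textsc{Linear-System Procedure}}

For real $x$, let $P_x$ be the single-qubit projection onto $\ket0+x\ket1$. The projections $P_0$ and $P_1$ are elementary, and $P_{-x}=ZP_xZ$.

Let $N=2^r$ with $r\ge2$. Consider a system $Ax=y$ with $N-1$ unknowns and real entries in $[-1,1]$. Smaller systems are padded with an identity block. Form the $N\times N$ matrix
\[
 B=\begin{pmatrix}0&0\\-y&A\end{pmatrix},
\]
with indices starting at $0$. On a row register and a column register of $r$ qubits each, and one further qubit, define
\begin{align*}
 P&=\sum_{i,j}\kb i\otimes\kb j\otimes P_{B_{ij}},\\
 Q&=\kb u\otimes I\otimes\kb0+I\otimes(I-\kb u)\otimes\kb1,\\
 S&=\kb u\otimes\bigl(\kb0^{\otimes(r-1)}\otimes I\bigr)\otimes\kb0,
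\end{align*}
where $\ket u=\ket+^{\otimes r}$. The last qubit of the column register distinguishes $j=0$ from $j=1$. It is the qubit on which the answer acts.

\begin{procedure}{\textsc{Linear-System Procedure} associated with $(A,y)$}
\item Build the flips of $P$, $Q$, and $S$ by (F1) and (F2).
\item Build the flip of $R=P\wedge Q$ by Proposition~\ref{prop:meet}.
\item Build the flip of $S'=S-S\wedge(I-R)$ by Proposition~\ref{prop:meet} and (F1).
\item Conjugate $\Lambda(S')$ by $H$ and $X$ gates on the $2r$ qubits other than the answer qubit, and combine the results by (F3).
\end{procedure}

\begin{proposition}\label{prop:solve}
Suppose that $\norm{A^{-1}}\le\kappa$ with $\kappa\ge1$, and let $x=A^{-1}y$. The procedure implements $\Lambda(P_{x_1})$ within $2^{-\nu}$ by $\poly(N,\kappa,\nu)$ Clifford+$T$ gates and flips $\Lambda(P_{B_{ij}})$. It acts on at most $2r+w_0$ qubits in total, for an absolute constant $w_0$.
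\end{proposition}

\begin{proof}
The range of $P$ consists of the vectors $v=\sum_{i,j}z_{ij}\ket{i,j}(\ket0+B_{ij}\ket1)$. With $\zeta_j=\frac1N\sum_iz_{ij}$,
\begin{equation}\label{eq:eta}
 \eta^2:=\norm{(I-Q)v}^2=\sum_{i,j}|z_{ij}-\zeta_j|^2+\frac1N\sum_i\Bigl|\sum_jB_{ij}z_{ij}\Bigr|^2 .
\end{equation}
Put $x_0=1$ and $\hat x=(x_0,x_1,\dots,x_{N-1})$, which spans the kernel of $B$. By~\eqref{eq:eta}, $R$ projects onto the line through
\[
 v_0=\sum_{i,j}x_j\ket{i,j}(\ket0+B_{ij}\ket1).
\]
Equation~\eqref{eq:eta} and the Cauchy-Schwarz inequality also give $\norm{B\zeta}\le2\sqrt N\eta$. The vector $\zeta-\zeta_0\hat x$ has zeroth coordinate $0$ and the same image under $B$, so its norm is at most $2\kappa\sqrt N\eta$. Therefore
\[
 \norm{v-\zeta_0v_0}\le\sqrt2\,(1+2\kappa N)\eta\le5\kappa N\eta .
\]
If $v\perp v_0$, the left side is at least $\norm v$. Thus $(P,Q)$ is $5\kappa N$-separated.

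The range of $S\wedge(I-R)$ consists of the vectors in the range of $S$ that are orthogonal to $Sv_0$. Hence $S'$ projects onto
\[
 Sv_0=\sqrt N\,\ket u\ket0^{\otimes(r-1)}(\ket0+x_1\ket1)\ket0 .
\]
So $S'$ is $P_{x_1}$ tensored with a rank-one elementary projection, and Step~4 yields $\Lambda(P_{x_1})$. Since $\norm{Sv_0}^2\ge N$ and $\norm{v_0}^2\le2N(1+\kappa^2N)$,
\[
 \frac{\norm{RSv_0}}{\norm{Sv_0}}=\frac{\norm{Sv_0}}{\norm{v_0}}\ge\frac1{2\kappa\sqrt N}.
\]
Thus $(S,I-R)$ is $2\kappa\sqrt N$-separated. Running both intersections with $\nu+O(\log(N\kappa\nu))$ bits of precision makes the total error at most $2^{-\nu}$. Outside the three registers and the target, only $O(1)$ qubits are borrowed.
\end{proof}

\paragraph{\textsc{Rotation Synthesis}}

The output of the last procedure has the same form as its inputs, so it can be nested. This yields rotations by known angles, and also by angles known only through a linear system.

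\begin{proposition}\label{prop:rot}
Fix a constant $e$, and let $r\ge2$ and $\nu\le2^{er}$. Each of the following gates can be implemented within $2^{-\nu}$ by a Clifford+$T$ circuit of size $2^{O(r)}$ on at most $2r+w_0$ qubits:
\begin{enumerate}
\item[(i)] $e^{i\alpha Z}$ for a given $\alpha\in[-\pi,\pi]$;
\item[(ii)] $e^{i\arctan(x_1)Z}$, where $Ax=y$ is a given system with fewer than $2^r$ unknowns and entries in $[-1,1]$, such that $\norm{A^{-1}}\le1$ and $|x_1|\le1/\sqrt3$.
\end{enumerate}
The circuit is generated in space $O(r)$ from approximations of the given numbers to $\nu+O(r)$ binary places.
\end{proposition}

\begin{proof}
Say that $x$ has \emph{depth} $k$ if $\Lambda(P_x)$ arises from the flips of $P_0$ and $P_{\pm1}$ by at most $k$ nested uses of Proposition~\ref{prop:solve} with $\kappa=2$. Negation preserves depth.

For constant depth and precision $2^{O(r)}$ bits, the resulting circuit has size $2^{O(r)}$. Indeed, each inner flip needs only $O(r)$ more bits of precision than the circuit that calls it. The width remains $2r+w_0$, because an inner flip is a two-qubit gate and may borrow all the other qubits of its caller. The circuit is described by constantly many nested loops with $O(r)$-bit counters, and by the recursion for $U_j$, which has depth $O(r)$ and needs $O(1)$ bits per level. So it is generated in space $O(r)$.

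Let $n=2^r-1$. Every binary fraction in $[0,1)$ with $n^k$ digits has depth $k+1$, as the following induction shows. For $k=0$, the number $\frac12$ solves $x_1+x_2=1$, $x_1-x_2=0$. For $k\ge1$, write the fraction as $\sum_{j=1}^n\tau^{j-1}y_j$, where $\tau=2^{-n^{k-1}}$ and all $y_j$ are fractions with $n^{k-1}$ digits. It is the first coordinate of the solution of
\[
 x_j-\tau x_{j+1}=y_j\quad(j<n),\qquad x_n=y_n .
\]
The inverse of this system has norm at most $2$, since $\tau\le\frac12$. It follows that every number in $[-1,1]$, rounded to $\nu+O(r)$ places, has constant depth.

By (F2), a flip of $P_x$ gives $(2P_x-I)Z=e^{2\arctan(x)J}$, and hence $e^{2i\arctan(x)Z}$ after conjugation by a Clifford gate. For (i), reduce to $|\alpha|\le\pi/2$ using $-I=(XZ)^2$, and take for $x$ a rounding of $\tan(\alpha/2)$.

For (ii), the factor $2$ in the exponent has to be removed. Let $\mu_j=\cos\frac{2\pi j}{2q+1}$. For odd $k<2q+1$, no frequency of $\cos^k$ is divisible by $2q+1$, and so $1+2\sum_{j=1}^q\mu_j^k=0$. Summing the series of the arctangent gives, for $|x|\le1/\sqrt3$,
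\[
 \Bigl|\arctan x+2\sum_{j=1}^q\arctan(\mu_jx)\Bigr|
 \le\sum_{\substack{k\ge2q+1\\k\text{ odd}}}\frac{2q+1}k|x|^k\le3^{-q}.
\]
Take $q=\nu+1$. The number $-\mu_jx_1$ is the first coordinate of the solution of $Ax'=-\mu_jy$. Rounding this system to $\nu+O(r)$ places keeps the norm of the inverse below $2$ and changes the solution by at most $2^{-\nu-3}/q$. The rounded solution has constant depth. Multiplying the $q$ resulting rotations, each implemented within $2^{-\nu-2}/q$, proves (ii).
\end{proof}

Part (i) with $r=\max\{2,\lceil\frac\gamma2\log\nu\rceil\}$ is Corollary~\ref{cor:sk}. The next proposition reduces phases on the initial subspace to part~(i).

\begin{proposition}\label{prop:init}
If $w\ge3$, then $e^{i\alpha\Pi_\init}$ equals, up to a global phase, a circuit on the same $w$ qubits with $O(w^2)$ Clifford+$T$ gates and $O(w)$ rotations $e^{i\beta Z}$, each $\beta$ being $\pm\alpha$ times a power of two.
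\end{proposition}

\begin{proof}
Let $E_j$ project the first $j$ qubits onto $0$, with $E_0=I$. From $E_j=E_{j-1}(I+Z_j)/2$,
\[
 \Pi_\init=2^{-\lV}I+\sum_{j=1}^{\lV}2^{-(\lV-j+1)}E_{j-1}Z_j .
\]
Split $E_{j-1}=E'E''$ into two halves, and put $s'=I-2E'$ and $s''=I-2E''$. Then $4E_{j-1}Z_j=Z_j-s'Z_j-s''Z_j+s's''Z_j$. All these terms commute. Each is $Z_j$ conjugated by some of the flips $\Lambda(E')$ and $\Lambda(E'')$ with target $j$, and each of these flips has a qubit left to borrow.
\end{proof}

\paragraph{\textsc{Signal-Processing Sequence}}

The following is a finite, real form of the Riemann-Hilbert-Weiss method~\cite{ALMTW24,NY24}. A proof is included to verify the hypotheses of Proposition~\ref{prop:rot}(ii).

\begin{proposition}\label{prop:nlft}
Let $b$ be a real polynomial of degree at most $d$ with $|b|\le\frac12$ on the unit circle. There are a real polynomial $a$ and angles $\varphi_0,\dots,\varphi_d\in(-\frac\pi2,\frac\pi2)$ such that, for $|z|=1$ and with $k$ increasing from left to right,
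\begin{equation}\label{eq:nlft}
 \prod_{k=0}^d\begin{pmatrix}\cos\varphi_k&z^k\sin\varphi_k\\-z^{-k}\sin\varphi_k&\cos\varphi_k\end{pmatrix}
 =\begin{pmatrix}\overline{a(z)}&b(z)\\-\overline{b(z)}&a(z)\end{pmatrix}.
\end{equation}
Each $\tan\varphi_k$ is the coordinate $x_1$ of a system as in Proposition~\ref{prop:rot}(ii) with $2k+1$ unknowns. If $b$ has rational coefficients, the entries of the system can be computed to $\nu$ places in space logarithmic in $d$, $\nu$, and the length of $b$.
\end{proposition}

\begin{proof}
By the Fej\'er-Riesz theorem, $1-|b|^2=|a|^2$ on the circle for a unique polynomial $a$ of degree at most $d$ with no zero in the closed disc and $a(0)>0$. Uniqueness forces $a$ to be real.

Any real pair $(a,b)$ of degree at most $d$ with $|a|^2+|b|^2=1$ and $a(0)>0$ has the form~\eqref{eq:nlft}. To see this, put $\tan\varphi_0=b_0/a_0$, and let
\[
 b'=b\cos\varphi_0-a\sin\varphi_0,\qquad a'=b\sin\varphi_0+a\cos\varphi_0 .
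\]
Then $b'(0)=0$ and $a'(0)>0$. If $d=0$, then $a'=1$ and we are done. Otherwise the coefficient of $z^d$ in $|a|^2+|b|^2=1$ gives $a_0a_d+b_0b_d=0$. So $\deg a'<d$, and induction applies to $(a',b'/z)$.

Let $(\beta,\alpha)^{\mathsf T}$ be the second column of the product of the factors $0,\dots,k$. By induction, $\alpha$ and $\beta$ are real polynomials of degree at most $k$, with $\alpha_0>0$ and $\beta_k=\alpha_0\tan\varphi_k$. The product of the remaining factors has second column $(\alpha b-\beta a,\ \bar\beta b+\bar\alpha a)^{\mathsf T}$. Both entries are polynomials in $z$, and the first is divisible by $z^{k+1}$. Put $\xi=b/a=\sum_{j\ge0}\xi_jz^j$, which is analytic on the closed disc. Dividing by $a$ shows that
\[
 \alpha\xi-\beta\equiv0\pmod{z^{k+1}},\qquad
 \bar\beta\xi+\bar\alpha\ \text{ has no negative powers of }z .
\]
Rescale $(\alpha,\beta)$ so that $\alpha_0=1$. Let $\Xi=(\xi_{i-j})$ for $0\le i\le k$ and $1\le j\le k$, where $\xi_j=0$ for $j<0$. The two conditions give
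\[
 \begin{pmatrix}I&-\Xi\\\Xi^{\mathsf T}&I\end{pmatrix}
 \begin{pmatrix}(\beta_i)_{i=0}^k\\(\alpha_j)_{j=1}^k\end{pmatrix}
 =\begin{pmatrix}(\xi_i)_{i=0}^k\\0\end{pmatrix}.
\]
The matrix is the identity plus a skew-symmetric matrix, so its inverse has norm at most $1$. On the circle $|\xi|\le1/\sqrt3$, whence $\sum_j\xi_j^2\le\frac13$. Thus all entries lie in $[-1,1]$, and $\tan\varphi_k=\beta_k$ has modulus at most $1/\sqrt3$. Reorder the unknowns to put $\beta_k$ first.

It remains to compute $\xi_0,\dots,\xi_d$. Let $\rho_j$ be the Fourier coefficients of $\ln(1-|b|^2)=-\sum_{m\ge1}|b|^{2m}/m$. Then $|\rho_j|<1$, and
\[
 \xi=b\,e^{-\rho_0/2}\exp\Bigl(-\sum_{j\ge1}\rho_jz^j\Bigr).
\]
Modulo $z^{d+1}$, the last factor is a sum of $d+1$ scaled powers of a polynomial, and errors in $\rho_0,\dots,\rho_d$ are magnified by at most $2^{O(d)}$. As $|b|^2\le\frac14$, it suffices to keep $O(\nu+d)$ terms of the series for the logarithm. This is a constant number of iterated sums and products.
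\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qsp}]
Let $D=\kb0\otimes U+\kb1\otimes I$. The circuit $e^{-\varphi_0J}De^{-\varphi_1J}\cdots De^{-\varphi_dJ}$ equals the product~\eqref{eq:nlft} at $z=U$, multiplied on the right by $D^d$. Its upper right block is therefore $b(U)$. Implement each rotation within $2^{-\nu}/(d+1)$ by Proposition~\ref{prop:rot}(ii) and a Clifford conjugation. Take $r=\lceil\log(2d+2)\rceil+\lceil\frac\gamma2\log\nu\rceil$ and borrow the qubits of $U$.
\end{proof}

\section{In-Place Amplification Method}\label{sec:amp}

In this section $Z=I-2\Pi_\acc$ acts on the output qubit. For a verifier $V$, put
\[
 R_V=V(2\Pi_\init-I)V^\dagger,\qquad W=R_VZ .
\]
The usual decomposition into planes~\cite{MW05} takes the following form. Let $\ket\phi$ be an eigenstate of $M_V$ with eigenvalue $\sin^2\theta$, where $\theta\in[0,\frac\pi2]$. Write
\[
 V\ket{0\cdots0}\ket\phi=\cos\theta\ket\rej+\sin\theta\ket\acc,
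\]
with unit vectors in the ranges of $I-\Pi_\acc$ and $\Pi_\acc$. The eigenvalue equation shows that $V\Pi_\init V^\dagger$ maps $\ket\rej$ and $\ket\acc$ to $\cos\theta$ and $\sin\theta$ times this state. Hence their plane is invariant. In the basis $(\ket\rej,\ket\acc)$, the operator $Z$ is the Pauli matrix, $R_V=e^{2\theta J}Z$, and $W=e^{2\theta J}$. If $\theta$ is $0$ or $\frac\pi2$, one basis vector is missing. The matrices of $Z$ and $R_V$ are then diagonal, and the missing vector may be added formally.

The planes of orthogonal eigenstates are orthogonal. Consequently, if $G$ is any product of gates $e^{i\alpha Z}$ and $e^{i\alpha R_V}$, then $\ket\phi$ is also an eigenstate of $M_{GV}$, with eigenvalue
\begin{equation}\label{eq:plane}
 |\bra\acc Ge^{\theta J}\ket\rej|^2 .
\end{equation}
Up to global phases, $Z$ and $W^{\pm1}$ are such products. Each $e^{i\alpha R_V}$ costs two calls and one phase on the initial subspace.

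\subsection{Mild Amplification with Explicit Angles}

Let $\theta_0=\frac12(\arcsin\sqrt c+\arcsin\sqrt s)$, and choose an integer $t$ with $2^9/g\le2^t\le2^{11}/g$. For integers $k$, define $K_{2k}=W^kZW^{-k}$ and $K_{2k+1}=W^kR_VW^{-k}$. In each plane, $K_k=e^{2k\theta J}Z$.

\begin{procedure}{\textsc{Mild Amplification} associated with $(V,c,s)$}
\item For $0\le j<t$, put $N_j=2^{8+\lceil(t-j)/2\rceil}$ and, with $k$ in increasing order,
\[
 G_j=\prod_{2^j\le|k|<2^{j+1}}e^{i\alpha_kK_k},\qquad\alpha_k=\frac{\cos2k\theta_0}{2kN_j}.
\]
\item The new verifier is $e^{i\pi Z/4}\bigl(\prod_{j<t}G_j^{N_j}\bigr)e^{-i\pi Z/4}\,V$.
\end{procedure}

\begin{lemma}\label{lem:mild}
The \textsc{Mild Amplification} makes $O(1/g)$ calls. It keeps every eigenstate of $M_V$. It sends eigenvalues at most $s$ to at most $2^{-12}$, and eigenvalues at least $c$ to at least $1-2^{-12}$.
\end{lemma}

\begin{proof}
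Adjacent powers of $W$ cancel, so $G_j$ takes $O(2^j)$ calls. The total is $O(\sum_j2^jN_j)=O(2^t)$.

Since $\alpha_{-k}=-\alpha_k$ and $JZ=X$, the exponents in $G_j$ add up in each plane to $i\psi_j(\theta)X/N_j$, where
\[
 \psi_j(\theta)=\sum_{2^j\le k<2^{j+1}}\frac{\cos2k\theta_0\,\sin2k\theta}k .
\]
Also $\sum|\alpha_k|\le1/N_j$ within $G_j$. The first-order product formula therefore puts $G_j$ within $N_j^{-2}$ of $e^{i\psi_jX/N_j}$. So $\prod_jG_j^{N_j}$ is within $\sum_j1/N_j\le2^{-7}$ of $\exp(i\sum_{j<t}\psi_jX)$. Conjugation by $e^{i\pi Z/4}$ turns $iX$ into $J$.

The series $\sigma(x)=\sum_{k\ge1}\frac{\sin2kx}k$ is odd and equals $\frac\pi2-x$ on $(0,\pi)$. Hence
\[
 \sum_{j\ge0}\psi_j(\theta)=\frac{\sigma(\theta+\theta_0)+\sigma(\theta-\theta_0)}2=
 \begin{cases}-\theta&\text{if }\theta<\theta_0,\\ \frac\pi2-\theta&\text{if }\theta>\theta_0.\end{cases}
\]
By summation by parts, the terms of $\sigma(x)$ with $k\ge2^t$ contribute at most $2^{-t}/|\sin x|$. For the eigenvalues in question, $|\sin(\theta\pm\theta_0)|\ge\sin\frac g2\ge g/\pi$, so this is below $2^{-7}$. The new verifier thus produces a state within $2^{-6}$ of $\ket\rej$ or $\ket\acc$, respectively.
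\end{proof}

\subsection{Strong Amplification with Implicit Angles}

Fix an integer $m\ge2$, and define
\begin{gather*}
 \Maj(x)=\sum_{j=m}^{2m-1}\binom{2m-1}jx^j(1-x)^{2m-1-j},\qquad
 \Sgn(x)=x\sum_{j=0}^{m-1}\binom{2j}j\Bigl(\frac{1-x^2}4\Bigr)^j,\\
 f(\theta)=\Maj(\cos^2\theta)\Sgn(\cos\theta)+i\Maj(\sin^2\theta)\Sgn(\sin\theta).
\end{gather*}
The sum in $\Sgn$ truncates the series of $1/|x|$, so $|\Sgn|\le1$ on $[-1,1]$. Since $\Maj(x)+\Maj(1-x)=1$, it follows that $|f|\le1$.

Moreover $f(-\theta)=\overline{f(\theta)}$ and $f(\theta+\frac\pi2)=if(\theta)$, and $f$ has degree at most $6m-3$. Therefore $\frac12e^{-i\theta}f(\theta)$ is a real Laurent polynomial in $z=e^{4i\theta}$, and
\[
 \tfrac12e^{-i\theta}f(\theta)=z^{-2m}b(z)
\]
for a polynomial $b$ of degree at most $4m$ with $|b|\le\frac12$ on the circle. Its coefficients are rational and computable in space $O(\log m)$. Let $\varphi_0,\dots,\varphi_{4m}$ be its angles from Proposition~\ref{prop:nlft}.

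\begin{procedure}{\textsc{Strong Amplification} associated with $(V,m)$}
\item Let $U=\prod_{k=0}^{4m}W^{k-2m}e^{i\varphi_kZ}W^{2m-k}$, and let $\widetilde U$ be the product of the same factors in the opposite order.
\item The new verifier is $U\widetilde UU\,(iZ)^{-1}\,V$.
\end{procedure}

\begin{lemma}\label{lem:strong}
The \textsc{Strong Amplification} makes at most $49m$ calls and keeps every eigenstate of $M_V$. Let $\varepsilon\le\frac1{16}$, and define $\varepsilon'$ by $16\varepsilon'=(16\varepsilon)^{2m}$. Eigenvalues at most $\varepsilon$ are sent to at most $\varepsilon'$, and eigenvalues at least $1-\varepsilon$ to at least $1-\varepsilon'$.
\end{lemma}

\begin{proof}
After cancellation, $U$ and $\widetilde U$ each contain $8m$ factors $W^{\pm1}$. This gives $48m+1$ calls.

Work in one plane. For a complex number $\zeta$, write $[\zeta]=(\operatorname{Re}\zeta)I+(\operatorname{Im}\zeta)J$, and put $\mathbf j=iZ$. Then $\mathbf j^2=-I$ and $\mathbf j[\zeta]=[\bar\zeta]\mathbf j$. Thus $[A]+[B]\mathbf j$ multiplies like the matrix $\bigl(\begin{smallmatrix}A&B\\-\bar B&\bar A\end{smallmatrix}\bigr)$. The $k$th factor of $U$ is $\cos\varphi_k+\sin\varphi_k[z^{k-2m}]\mathbf j$. By~\eqref{eq:nlft},
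\[
 U=[A]+[B]\mathbf j,\qquad B=\tfrac12e^{-i\theta}f(\theta),\qquad|A|^2+|B|^2=1 .
\]
Inverting $U$ reverses its factors and negates the angles, and conjugating by $J$ negates them again. Hence $\widetilde U=[\bar A]+[B]\mathbf j$, and multiplying out gives
\[
 U\widetilde UU=(1-4|B|^2)[A]+(3-4|B|^2)[B]\mathbf j .
\]
The new verifier therefore produces the state
\begin{equation}\label{eq:state}
 \tfrac12(3-|f|^2)\bigl(\operatorname{Re}f\,\ket\rej+\operatorname{Im}f\,\ket\acc\bigr)+v,
 \qquad\norm v\le1-|f|^2 .
\end{equation}

Suppose that $\lambda=\sin^2\theta\le\varepsilon$. A union bound gives $\Maj(\lambda)\le\binom{2m-1}m\lambda^m\le4^{m-1}\lambda^m$. The tail of the series for $1/\cos\theta$ gives $0\le1-\Sgn(\cos\theta)\le\lambda^m/\cos\theta\le2\lambda^m$. Hence
\[
 |f-1|\le1-\Sgn(\cos\theta)+2\Maj(\lambda)\le\eta:=(4\varepsilon)^m .
\]
The amplitude of $\ket\acc$ in~\eqref{eq:state} is then at most $\frac32\eta+2\eta\le4\eta$ in modulus. If instead $\lambda\ge1-\varepsilon$, the identity $f(\frac\pi2-\theta)=i\overline{f(\theta)}$ gives $|f-i|\le\eta$, and the same bound holds for $\ket\rej$. Finally, $(4\eta)^2\le\varepsilon'$ because $m\ge2$.
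\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=\lceil8/\gamma\rceil$, and let $m\ge2$ be the least integer with $(2m)^h\ge p$. Then $m\le2p^{1/h}$. Apply the \textsc{Mild Amplification} to $V$. Then apply the \textsc{Strong Amplification} $h$ times, each time to the verifier obtained so far. Call the result $V^*$. It acts on the original registers, and it makes $(49m)^h\cdot O(1/g)=O(p/g)$ calls of $V$ and $V^\dagger$.

By~\eqref{eq:plane}, an eigenbasis of $M_V$ is an eigenbasis of $M_{V^*}$. Lemma~\ref{lem:mild} gives error $\varepsilon$ with $16\varepsilon\le\frac12$, and each use of Lemma~\ref{lem:strong} raises $16\varepsilon$ to the power $2m$. So $V^*$ satisfies completeness and soundness with error at most $2^{-p-4}$.

It remains to replace the rotations by Clifford+$T$ circuits. First assume that $w\ge2w_0+32$. Choose an integer $r$ with
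\[
 6\le r-\tfrac\gamma8\log(wp/g)\le8 .
\]
The hypothesis on $w$ gives $2r+w_0\le\frac w4+\frac14\log w+16+w_0\le w$. Furthermore $2^r\ge64p^{1/h}>8m+1$, so all the linear systems of Proposition~\ref{prop:nlft} have fewer than $2^r$ unknowns.

Expand every phase on the initial subspace by Proposition~\ref{prop:init}. The global phases are harmless because no call is controlled. The circuit now contains $\Gamma=O(wp/g)$ rotations. Each angle is either explicit or one of $\pm\varphi_k$. Put $\nu=p+3+\lceil\log\Gamma\rceil$. Then $\nu\le2^{er}$ for a constant $e$ depending only on $\gamma$. By Propositions~\ref{prop:rot} and~\ref{prop:nlft}, each rotation can be implemented within $2^{-\nu}$, borrowing the other qubits of the verifier.

The resulting $V'$ is within $2^{-p-3}$ of $V^*$ up to a global phase. Every acceptance probability changes by at most $2^{-p-2}$, so the final error is at most $2^{-p}$. Each rotation costs $2^{O(r)}=\poly(wp/g)$ gates. The generator keeps constantly many counters for the $h+1$ stages and recomputes digits on demand. It thus works in space $O(\log(wp/g)+\log L)$.

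Finally, if $w<2w_0+32$, then $p/g$ is bounded by a constant depending on $\gamma$. Apart from the calls, $V^*$ then has boundedly many gates on boundedly many qubits, and they are needed only to constant precision. The generator solves the bounded-size linear systems itself and takes the approximations from a finite table. Such a table exists because Clifford+$T$ circuits on $w$ qubits are dense in the unitary group up to phase.
\end{proof}

\subsection{Optimality of the Number of Calls}

The last proposition is a standard application of the polynomial method; compare Refs.~\cite{BCWZ99,MdW23}. It is proved here in the form that matches Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:lower}
There is an absolute constant $\mu>0$ such that the following holds for $g\le\pi/6$. Any circuit with the completeness and soundness properties of Theorem~\ref{thm:main} for all $V$ makes at least $(\mu p-1)\ln2/(2g)$ calls, even if it has extra qubits and controlled calls.
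\end{proposition}

\begin{proof}
Let $V=e^{\theta J}$ on the output qubit, so that $M_V=\sin^2\theta\cdot I$. With $q$ calls, the probability $F(\theta)$ of accepting a fixed witness is a trigonometric polynomial of degree at most $2q$ with values in $[0,1]$. Put $\theta_s=\arcsin\sqrt s$ and $\theta_c=\theta_s+g$. At least one of $\theta_s$ and $\frac\pi2-\theta_c$ is at least $g$. Replacing $F(\theta)$ by $1-F(\frac\pi2-\theta)$ if necessary, assume that $\theta_s\ge g$.

Then $F\le2^{-p}$ on $[\theta_s-g,\theta_s]$, and $F(\theta_c)\ge\frac12$. Let $\pi\omega(\zeta)$ be the angle that this interval subtends at a non-real point $\zeta$. The two-constants theorem, applied to $F(\zeta)e^{\pm2iq\zeta}$ in the two half-planes, gives
\[
 \ln|F(\zeta)|\le2q|\operatorname{Im}\zeta|-\omega(\zeta)\,p\ln2 .
\]
Average over the circle $|\zeta-\theta_c|=g$. By scale invariance, the average of $\omega$ is an absolute constant $\mu>0$. Since $\ln|F|$ is subharmonic, $-\ln2\le2qg-\mu p\ln2$.
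\end{proof}

\end{document}
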